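\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\GL}{{\rm GL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{Tame Inertia and Labute's Linking Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $G_S$ be the Galois group over $\Q$ of the maximal pro-$p$ extension unramified outside $S$, where $p$ is odd and $S$ is a finite set of primes $q$ with $p$ exactly dividing $q-1$. Labute showed that a representation $\rho:G_S\rightarrow\GL_n(\Z_p)$ which is trivial mod $p$ gives a representation of the linking algebra of $S$ which vanishes only when $\rho=1$. We obtain this theorem from one matrix identity, using neither a presentation of $G_S$ nor class field theory. We also give short proofs, in stronger form, of his results on sets of three primes and on representations which are triangular mod $p^3$.
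\end{abstract}
\subjclass{11F80, 11R32, 20E18, 17B50}
\maketitle

\section{Statement of Results}
Fix an odd prime $p$ and a set $S=\{q_1,\ldots,q_d\}$ of primes $q_i=1+pc_i$ with $c_i$ an integer prime to $p$. Write $G_S$ for the Galois group over $\Q$ of the maximal pro-$p$ extension unramified outside $S$, and $\GL_n^{(1)}(\Z_p)$ for the kernel of reduction mod $p$ on $\GL_n(\Z_p)$. This kernel has no torsion, so Conjecture 5a of Fontaine and Mazur \cite{FM} has the following special case.

\begin{conjecture}\label{conj}
Every continuous homomorphism $G_S\rightarrow\GL_n^{(1)}(\Z_p)$ is trivial.
\end{conjecture}

Labute \cite{La} related this to a question about Lie algebras. Choose a primitive root $g_j$ mod $q_j$ for each $j$. For $i\ne j$ the \emph{linking number} $\ell_{ij}\in\F_p$ is the class of any integer $a$ with $q_i\equiv g_j^{-a}$ mod $q_j$. The \emph{linking algebra} $\mathfrak l_S$ is the Lie algebra over $\F_p$ with generators $\xi_1,\ldots,\xi_d$ and defining relations
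\begin{equation}\label{rel}
c_i\xi_i+\sum_{j\ne i}\ell_{ij}[\xi_i,\xi_j]=0\qquad(1\le i\le d).
\end{equation}
Our purpose is to simplify the proof of his main theorem.

\begin{theorem}[\cite{La}, Theorem 1.2]\label{main}
For every $n\ge1$ there is a map
$$
\ell:{\rm Hom}_{cont}(G_S,\GL_n^{(1)}(\Z_p))\rightarrow{\rm Hom}(\mathfrak l_S,gl_n(\F_p))
$$
for which $\ell(\rho)=0$ if and only if $\rho=1$.
\end{theorem}

As in \cite{La}, we say that $\mathfrak l_S$ has \emph{Property $FM(n)$} when the only Lie algebra homomorphism $\mathfrak l_S\rightarrow gl_n(\F_p)$ is zero.

\begin{corollary}[\cite{La}, Theorem 1.5]
Property $FM(n)$ for $\mathfrak l_S$ implies Conjecture~\ref{conj} in dimension $n$.
\end{corollary}

The proof in \cite{La} has two parts. To construct $\ell$, one takes Koch's presentation of $G_S$ (\cite{Ko}, Example 11.11), with its relators expanded modulo the third term of the descending $p$-central series, and evaluates them by means of commutator and power formulas in the congruence subgroups. To show that $\ell(\rho)\ne0$ when $\rho\ne1$, one makes a separate study of the derived group of $\rho(G_S)$, based on the fact from class field theory that $G_S/[G_S,G_S]$ is elementary. More recently Feuerpfeil \cite{Fe} has obtained Labute's congruences for uniform quotients, together with higher ones which allow $p^2\mid q_i-1$, from Koch's presentation and Bockstein spectral sequences.

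We construct the same map $\ell$, but both parts come from a single computation. If $X$ and $Y$ are the images of an inertia generator and a Frobenius at $q$, then
$$
YX-XY=X(X^{q-1}-1)Y.
$$
When $\rho\equiv1$ mod $p^k$ we read this identity mod $p^{k+2}$. For $k=1$ it is the relation \eqref{rel}, and for $k\ge2$ it forces $\rho\equiv1$ mod $p^{k+1}$. No free group, central series or group commutator appears, and we do not need to know $G_S/[G_S,G_S]$. All the arithmetic that we use is in Section~\ref{tame}.

The two principal applications in \cite{La} also have short proofs.

\begin{theorem}\label{S3}
Suppose that $|S|=3$ and put $m_{ij}=-\ell_{ij}/c_i$. If
\begin{equation}\label{star}
\text{all } m_{ij}\ne0,\qquad m_{13}=-m_{23},\quad m_{21}=-m_{31},\quad m_{12}=-m_{32},
\end{equation}
then $\mathfrak l_S\cong sl_2(\F_p)$. Otherwise $\mathfrak l_S=0$. Thus, for every $n\ge2$, Property $FM(n)$ fails exactly when \eqref{star} holds.
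\end{theorem}

The criterion is proved for $n<p$ in \cite{La}, Theorems 1.6 and 1.7, by a nilpotence lemma and a division into four cases. The alternative between $0$ and $sl_2(\F_p)$ is stated in \cite{La2} under the hypothesis $[G_S,G_S]\subseteq G_S^p$. For further work on three primes see \cite{Lu}, \S7.2, and \cite{Fe}.

\begin{theorem}\label{tri}
A continuous homomorphism $\rho:G_S\rightarrow\GL_n(\Z_p)$ which is triangular mod $p^{n+1}$ in some basis of $\Z_p^n$ is trivial.
\end{theorem}

Theorem 1.8 of \cite{La} is the case $n=2$, with the weaker conclusion that $\rho$ is trivial mod $p$. Its proof there uses mild pro-$p$-groups and the graded algebra of $\Z_p[[G_S]]$. We deduce Theorem~\ref{tri} from Theorem~\ref{main} by conjugating with a diagonal matrix.

\section{Tame inertia}\label{tame}
We need three textbook facts.
\begin{enumerate}
\item[(a)] In a Galois pro-$p$ extension of $\Q$, the inertia group of a prime above $q\ne p$ is procyclic, and a Frobenius element $y$ at that prime satisfies $yx=x^qy$ for all $x$ in the inertia group (\cite{Se}, Ch.~IV, \S2).
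\item[(b)] For an odd prime $q$, the cyclotomic field $\Q(\zeta_q)$ has Galois group $(\Z/q\Z)^*$ and is totally ramified at $q$. Any other prime $q'$ is unramified, with Frobenius $\zeta_q\mapsto\zeta_q^{q'}$ (\cite{Ne}, Ch.~I, \S10).
\item[(c)] (Minkowski) In every number field other than $\Q$ some prime number ramifies (\cite{Ne}, Ch.~III, \S2).
\end{enumerate}

Choose a prime above each $q_i$, a generator $x_i\in G_S$ of its inertia group and a Frobenius element $y_i\in G_S$. These are also the elements from which Koch builds his presentation. Sending the automorphism $\zeta_{q_j}\mapsto\zeta_{q_j}^{g_j}$ to $-1$ defines a homomorphism of ${\rm Gal}(\Q(\zeta_{q_j})/\Q)$ onto $\F_p$. By (b) it cuts out a field of degree $p$ ramified exactly at $q_j$, so we may view it as a character $\chi_j:G_S\rightarrow\F_p$ with $\chi_j(x_j)\ne0$. After replacing each $x_j$ by a suitable power prime to $p$, we have, again by (b),
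$$
\chi_j(x_i)=\delta_{ij},\qquad \chi_j(y_i)=\ell_{ij}\quad(j\ne i).
$$

Every continuous homomorphism $f$ of $G_S$ into a finite $\F_p$-vector space satisfies
\begin{equation}\label{expand}
f(\gamma)=\sum_j\chi_j(\gamma)f(x_j)\qquad(\gamma\in G_S).
\end{equation}
Indeed, the difference of the two sides is a homomorphism killing every $x_i$. It therefore cuts out a number field in which no prime ramifies, and so it is zero by (c).

\section{Proof of Theorem~\ref{main}}
The idea of letting Frobenius constrain inertia through (a) is familiar from Grothendieck's monodromy theorem (\cite{ST}, Appendix).

Suppose that $\rho\equiv1$ mod $p^k$ with $k\ge1$. Then
$$
f_k(\gamma)=\frac{\rho(\gamma)-1}{p^k}\ \ {\rm mod}\ p
$$
is a continuous homomorphism of $G_S$ into the additive group $gl_n(\F_p)$, and $f_k=0$ if and only if $\rho\equiv1$ mod $p^{k+1}$. Fix $i$ and write $X=\rho(x_i)=1+p^kA$, $Y=\rho(y_i)=1+p^kB$. Subtracting $XY$ from both sides of $YX=X^{q_i}Y$ gives
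\begin{equation}\label{identity}
p^{2k}(BA-AB)=X(X^{pc_i}-1)Y.
\end{equation}
By the binomial theorem $X^{pc_i}-1\equiv p^{k+1}c_iA$ mod $p^{k+2}$: the quadratic term is divisible by $p^{2k+1}$ because $p$ is odd, and the later terms are divisible by $p^{3k}$. Dividing \eqref{identity} by $p^{k+1}$, we find $c_iA+p^{k-1}[A,B]\equiv0$ mod $p$. Now $A$ and $B$ reduce to $f_k(x_i)$ and $f_k(y_i)$, so \eqref{expand} with $\gamma=y_i$ turns this into
\begin{equation}\label{key}
c_if_k(x_i)+p^{k-1}\sum_{j\ne i}\ell_{ij}[f_k(x_i),f_k(x_j)]=0\quad\text{in } gl_n(\F_p).
\end{equation}

For $k=1$ these are the relations \eqref{rel}. Hence $\xi_i\mapsto f_1(x_i)$ defines a homomorphism $\ell(\rho):\mathfrak l_S\rightarrow gl_n(\F_p)$, and by \eqref{expand} it is zero if and only if $f_1=0$, that is, if and only if $\rho\equiv1$ mod $p^2$.

For $k\ge2$, equation \eqref{key} says that every $f_k(x_i)$ is zero, since $p\nmid c_i$. Then $f_k=0$ by \eqref{expand}, and $\rho\equiv1$ mod $p^{k+1}$. By induction, $\rho\equiv1$ mod $p^2$ if and only if $\rho=1$.\qed

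\section{Proof of Theorem~\ref{tri}}
We change the lattice by a standard device, used for instance by Ribet (\cite{Ri}, \S2). Choose the basis so that $\rho$ is upper triangular mod $p^{n+1}$. Its diagonal entries reduce mod $p$ to characters of a pro-$p$-group with values in $\F_p^*$, so they are $\equiv1$ mod $p$. Put
$$
\rho'=D\rho D^{-1},\qquad D={\rm diag}(p^{n-1},\ldots,p,1).
$$
This multiplies the $(a,b)$ entry by $p^{b-a}$. The entries of $\rho'$ above the diagonal are thus divisible by $p$, and those below it by $p^{(n+1)-(n-1)}=p^2$. So $\rho'$ takes values in $\GL_n^{(1)}(\Z_p)$, and the homomorphism $\ell(\rho')$ constructed above takes values in the solvable Lie algebra of upper triangular matrices. But $\mathfrak l_S=[\mathfrak l_S,\mathfrak l_S]$ by \eqref{rel}. Hence $\ell(\rho')=0$, and Theorem~\ref{main} gives $\rho'=1$, so that $\rho=1$.\qed
\medskip

\noindent{\bf Remark.} For $n=2$, conjugation by $D$ is a bijection from the homomorphisms which are upper triangular mod $p^2$ to those with values in $\GL_2^{(1)}(\Z_p)$. Theorem~\ref{tri} with $p^2$ in place of $p^3$ is therefore equivalent to Conjecture~\ref{conj} in dimension $2$.

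\section{Proof of Theorem~\ref{S3}}
We use the classical observation that, for a perfect algebra of dimension $3$, the Jacobi identity expresses the symmetry of a matrix (\cite{Ja}, Ch.~I, \S4). With $\eta_1=[\xi_2,\xi_3]$, $\eta_2=[\xi_3,\xi_1]$, $\eta_3=[\xi_1,\xi_2]$, the relations \eqref{rel} read
$$
\xi_i=\sum_jM_{ij}\eta_j,\qquad
M=\begin{bmatrix}0&-m_{13}&m_{12}\\ m_{23}&0&-m_{21}\\ -m_{32}&m_{31}&0\end{bmatrix}.
$$

Suppose that $\mathfrak l_S\ne0$. The span $W$ of the $\xi_i$ then has dimension $r$ with $1\le r\le3$. From $W\subseteq[W,W]$ we get $r\le\dim[W,W]\le r(r-1)/2$, so $r=3$ and $W=[W,W]$. It follows that $\mathfrak l_S=W$, that the $\eta_i$ form a basis and that $M$ is invertible. The three brackets $[\eta_i,\eta_j]$ with $i<j$ span $[W,W]$, so they form a basis too. The Jacobi identity
$$
0=\sum_i[\xi_i,\eta_i]=\sum_{i<j}(M_{ji}-M_{ij})[\eta_i,\eta_j]
$$
now shows that $M$ is symmetric. Together with $0\ne\det M=2m_{12}m_{23}m_{31}$, this gives \eqref{star}.

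Conversely, assume \eqref{star}. In terms of the generators $u_1=m_{31}\xi_1$, $u_2=m_{12}\xi_2$, $u_3=m_{23}\xi_3$ the relations are
$$
u_1=[u_1,u_2-u_3],\qquad u_2=[u_2,u_3-u_1],\qquad u_3=[u_3,u_1-u_2].
$$
Let $e,f,h$ be the basis of $sl_2(\F_p)$ with $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$. The relations hold for
$$
u_1=e/2,\qquad u_2=-f/2,\qquad u_3=(e-f+h)/2,
$$
which up to sign are the matrices in \cite{La}, \S5. So $\mathfrak l_S$ maps onto $sl_2(\F_p)$. Being nonzero, it has dimension $3$ by the first part, and the map is an isomorphism. The last assertion follows because $sl_2(\F_p)$ embeds in $gl_n(\F_p)$ for all $n\ge2$.\qed
\medskip

\noindent{\bf Remark.} Theorem 1.6 of \cite{La} describes the failure of \eqref{star} in another way. When no $m_{ij}$ vanishes, put $t_1=m_{21}/m_{31}$, $t_2=m_{32}/m_{12}$, $t_3=m_{13}/m_{23}$. The conditions listed there all fail exactly when no $m_{ij}$ vanishes, no $t_i$ equals $1$, and $t_1t_2=t_2t_3=t_3t_1=1$. This means $t_1=t_2=t_3=-1$, which is \eqref{star}. The restriction $n\ge2$ is needed in either form, since the perfect algebra $\mathfrak l_S$ always has Property $FM(1)$.

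\end{document}
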